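\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\M}{\mathbf M}
\newcommand{\tM}{\widetilde{\mathbf M}}
\newcommand{\tP}{\widetilde\Pi}
\newcommand{\tF}{\widetilde F}
\newcommand{\tG}{\widetilde G}
\newcommand{\dd}{\mathbf d}
\newcommand{\bb}{\mathbf b}
\newcommand{\uu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\sD}{\mathscr D}
\newcommand{\toP}{\xrightarrow{P}}
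\allowdisplaybreaks

\title{The leading eigenvalue and eigenvector centrality\\ of scale-free directed networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Perron eigenvalue and eigenvector of the adjacency matrix of the directed configuration model, allowing heavy-tailed degrees and any dependence between the in-degree and the out-degree of a vertex. The eigenvalue is widely approximated by $\sum_i D_i^-D_i^+/\sum_iD_i^+$. Our first theorem gives a necessary and sufficient condition for this approximation to be asymptotically exact. The second shows that, under a moment condition of any order above one, the empirical distribution of the eigenvector converges in the Kantorovich-Rubinstein metric to a random sum of solutions to a branching fixed-point equation. It also covers Katz centrality over its whole range of convergence. Finally, we compute the tail of the limit and find that positive correlations, which do not break the power-law hypothesis for PageRank, can break it for eigenvector centrality.
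\end{abstract}

\section{Introduction}

Eigenvector centrality \cite{Bon} gives each vertex of a directed graph a score proportional to the sum of the scores of its inbound neighbors. The scores form a left Perron eigenvector of the adjacency matrix. The corresponding eigenvalue $\lambda$ is the growth rate of the number of paths in the graph. It fixes the range in which Katz centrality \cite{Katz} is defined, and it determines the stability threshold of many linearized models of epidemics and synchronization.

For a random graph with in-degrees $D_i^-$ and out-degrees $D_i^+$, there are precise predictions for both objects. Restrepo, Ott and Hunt \cite{ROH} proposed the formula
\begin{equation}\label{eq:ROH}
\lambda\approx\frac{\sum_i D_i^-D_i^+}{\sum_i D_i^+}.
\end{equation}
Using the cavity method, Neri and Metz \cite{NM,MN} obtained the same value for the directed configuration model (DCM), together with a distributional recursion for the entries of the eigenvector. These derivations are not rigorous. The difficulty is that neither object is a continuous function of the local structure of a graph: a few hubs can determine both.

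The closest rigorous results that we know of are the following. For digraphs with independent edges and edge probabilities of order $1/n$, the leading eigenvalue is understood \cite{BCN,CS,Coste2}, and so is its eigenvector \cite{CS}; the degrees in these models have light tails. Burstein \cite{Bur} proved \eqref{eq:ROH} for directed Chung-Lu graphs under additional conditions on the expected degrees. Louvaris, Wise and Yehuda \cite{LWY} proved its non-backtracking analogue for undirected configuration models with bounded degrees. For the DCM, the literature concerns mainly the transition matrix of the random walk, through its stationary distribution \cite{BCS,CCPQ} and its second eigenvalue \cite{Coste1,BZ}. There the Perron eigenvalue and one Perron eigenvector are known in advance. To our knowledge, the predictions of \cite{ROH,NM} have remained open for sparse scale-free graphs.

Much more is known about PageRank \cite{CLO,OC}. Our starting point is the way Olvera-Cravioto \cite{OC} handles in-degree/out-degree correlations. The weight $C$ and the score $R$ of an inbound neighbor are dependent, but the {\em contribution} $X=CR$ that the neighbor sends along an edge satisfies a closed branching equation. The score of a typical vertex is then a random sum of contributions, and the proof needs only first moments. We apply this idea to the Perron eigenvector. Contributions describe the limit, and they also supply the norms for all our estimates and the condition that governs \eqref{eq:ROH}. What does not carry over is the first step of \cite{OC}, where the damping factor gives a contraction in $\ell^1$. An eigenvector has no damping, so the contraction has to come from the randomness of the graph.

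We obtain two main results. The first characterizes the degree sequences for which \eqref{eq:ROH} holds, among all supercritical ones in which no vertex has a positive fraction of the edges. It makes no moment assumption, and the right-hand side of \eqref{eq:ROH} may diverge. The second identifies the limiting distributions of eigenvector and Katz centrality. As a consequence, we determine when eigenvector centrality inherits the power law of the in-degree, when it has a heavier one, and when it concentrates on a vanishing fraction of the graph.

The proofs use two further ideas from the literature. Locating eigenvalues through the convergence of $\det(I-z\M)$ is the method of Bordenave, Chafa\"{\i} and Garc\'{\i}a-Zelada \cite{BCG}, which was applied to sparse matrices in \cite{Coste2,CLZ}. Rank-one updates of random permutations, and the irreducibility of the exterior powers of the standard representation, were used to study expected characteristic polynomials in \cite{MSS,HPS}. We turn these into a Markov inequality for the spectral radius and an $L^p$ inequality for minors, both valid for all degree sequences.

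Section~\ref{S.Model} describes the model. Section~\ref{S.Main} defines the scores, constructs their limits and states the two main theorems. Section~\ref{S.Tail} discusses power laws, Section~\ref{S.Ex} gives examples, and the proofs of the main theorems are collected in Section~\ref{S.Proofs}.

\section{The random graph model}\label{S.Model}

Each vertex $i\in\{1,\dots,n\}$ has $D_i^-$ inbound half-edges, called {\em heads}, $D_i^+$ outbound half-edges, called {\em tails}, and a weight $C_i\ge0$. These numbers are deterministic and may depend on $n$; random sequences can be treated by conditioning. We assume that
$$L:=\sum_{i=1}^nD_i^-=\sum_{i=1}^nD_i^+\ge1.$$
The DCM is obtained by matching tails to heads according to a uniformly random bijection. Loops and multiple edges are kept, and $\mathbf A_{ij}$ denotes the number of edges from $i$ to $j$. If the probability that the graph is simple stays bounded away from zero, our convergence results also hold for the uniform simple digraph with the given degrees.

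We write $\spr(\cdot)$ for the spectral radius, $\one$ for a column vector of ones, and $\dd=(D_1^-,\dots,D_n^-)$ for the row vector of in-degrees. The empirical distribution of the entries of a vector $\mathbf x$ is $\mathcal L_n(\mathbf x)$, the law of a random variable $Y$ is $\mathcal L(Y)$, and $d_1$ is the Kantorovich-Rubinstein distance. The notation $Y_n=O_P(1)$ means $\lim_{K\to\infty}\limsup_nP(|Y_n|>K)=0$.

\section{Generalized eigenvector centrality}\label{S.Main}

Let $\M=\diag(\mathbf C)\mathbf A$ and $\lambda_n=\spr(\M)$. A {\em generalized eigenvector centrality} is a nonnegative row vector $\mathbf R$ such that
\begin{equation}\label{eq:EV}
\mathbf R\M=\lambda_n\mathbf R,\qquad \sum_{i=1}^nR_i=n.
\end{equation}
One exists by the Perron-Frobenius theorem. The classical case, which is our main interest, is $C_i\equiv1$. The weighted form of the right-hand side of \eqref{eq:ROH} is
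$$\nu_n=\frac1L\sum_{i=1}^nC_iD_i^-D_i^+,$$
which we assume to be positive.

\subsection{The leading eigenvalue}

\begin{assumption}\label{A.1}
We have $\max_i(D_i^-\vee D_i^+)=o(L)$, and there is a constant $c\in(0,1)$ such that $\max_iC_i\le c\,\nu_n$ for all large $n$.
\end{assumption}

For $C_i\equiv1$ the second condition reads $\liminf_n\nu_n>1$, which is the usual supercriticality condition. Define
$$a_i=\frac{C_iD_i^-}{\nu_n},\qquad b_i=\frac{C_iD_i^+}{\nu_n},\qquad w_i=\frac{C_iD_i^-D_i^+}{L\nu_n}.$$
Thus $a_i$ is the contribution that $i$ sends along each outbound edge when each inbound edge brings one unit, and $b_i$ is the same quantity for the reversed graph. Let $I$ and $J$ be independent random vertices with $P(I=i)=P(J=i)=w_i$.

\begin{theo}\label{T.Value}
\begin{itemize}
\item[a.)] For all degrees and weights, and all $t>0$, we have $P(\lambda_n\ge t)\le\nu_n/t$.
\item[b.)] Under Assumption~\ref{A.1}, $\lambda_n/\nu_n\toP1$ if and only if
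\begin{equation}\label{eq:H}
\frac{a_Ib_J}{L}\toP0,\qquad n\to\infty.
\end{equation}
If \eqref{eq:H} fails, then $\limsup_nP(\lambda_n\le(1-\delta)\nu_n)>0$ for some $\delta>0$.
\end{itemize}
\end{theo}

For the adjacency matrix, \eqref{eq:H} says that $D_I^-D_J^+=o_P(L\nu_n^2)$. Note that it pairs the in-degree of one vertex with the out-degree of another.

\subsection{The limiting distribution}

\begin{assumption}\label{A.2}
The empirical distribution of $\{(D_i^-,D_i^+,C_i)\}$ converges weakly to the law of a vector $(\sD^-,\sD^+,C)$, and
$$\frac Ln\to\mu:=E[\sD^-]=E[\sD^+]\in(0,\infty),\qquad \nu_n\to\nu:=\frac{E[C\sD^-\sD^+]}{\mu}\in(0,\infty).$$
Moreover, there is a constant $c\in(0,1)$ such that $\max_iC_i\le c\,\nu_n$ for all large $n$.
\end{assumption}

Under this assumption the empirical distributions of $D_i^-$, $D_i^+$ and $C_iD_i^-D_i^+$ are uniformly integrable. Hence Assumption~\ref{A.1} holds and $a_I$ and $b_J$ are tight. In particular \eqref{eq:H} holds, and $\lambda_n\toP\nu$.

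Following \cite{OC}, consider a marked Galton-Watson tree whose root has $\cN_0$ children, where $\cN_0$ has the law of $\sD^-$. Every other node $v$ has $\cN_v$ children and a weight $\cC_v$. These pairs are independent copies of $(\cN,\cC)$, where
\begin{equation}\label{eq:NC}
E[f(\cN,\cC)]=E\left[f(\sD^-,C/\nu)\,\frac{\sD^+}{\mu}\right].
\end{equation}
Then $E[\cN\cC]=1$ and $\cC\le c$. For nodes other than the root, define the contributions
$$X_v^{(0)}=1,\qquad X_v^{(k+1)}=\cC_v\sum_{u\text{ child of }v}X_u^{(k)}.$$
The sequence $\{X_v^{(k)}\}_k$ is a nonnegative martingale with mean one. Its limit is an endogenous solution to
\begin{equation}\label{eq:SFPE}
X\stackrel{\mathcal D}{=}\cC\sum_{j=1}^{\cN}X_j,
\end{equation}
where the $\{X_j\}$ are i.i.d.~copies of $X$, independent of $(\cN,\cC)$. With the $\{X_j\}$ independent of $\cN_0$, set
$$\mathcal R^*=\frac1\mu\sum_{j=1}^{\cN_0}X_j.$$

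For $0<\theta<1$, the Katz centrality and its counterpart on the tree are
$$\mathbf K=\sum_{k=0}^\infty\left(\frac{\theta}{\nu_n}\right)^k\one^T\M^k,\qquad \mathcal K^*=1+\sum_{v\ne\text{root}}\theta^{|v|}\,\mathcal W_v.$$
Here $|v|$ is the generation of $v$, and $\mathcal W_v$ is the product of the weights of $v$ and of its ancestors other than the root. Equivalently, $\mathcal K^*=1+\sum_{j\le\cN_0}Y_j$, where the contributions solve $Y\stackrel{\mathcal D}{=}\theta\cC(1+\sum_{j\le\cN}Y_j)$. Since $\lambda_n/\nu_n\toP1$, the range $\theta<1$ is asymptotically the whole range in which the series converges.

\begin{theo}\label{T.Vector}
Suppose that Assumption~\ref{A.2} holds.
\begin{itemize}
\item[a.)] For each $0<\theta<1$, the vector $\mathbf K$ is finite with probability tending to one, and $d_1(\mathcal L_n(\mathbf K),\mathcal L(\mathcal K^*))\toP0$.
\item[b.)] Suppose in addition that, for some $p>1$,
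\begin{equation}\label{eq:p}
\sup_n\frac1n\sum_{i=1}^nD_i^+(C_iD_i^-)^p<\infty.
\end{equation}
Then \eqref{eq:EV} has a unique solution with probability tending to one, $E[\mathcal R^*]=1$, and
$$d_1(\mathcal L_n(\mathbf R),\mathcal L(\mathcal R^*))\toP0.$$
Moreover, for every $\epsilon>0$,
\begin{equation}\label{eq:local}
\lim_{k\to\infty}\limsup_{n\to\infty}P\left(\left\|\frac{\mathbf R}n-\frac{\dd\M^k}{L\nu_n^k}\right\|_1>\epsilon\right)=0.
\end{equation}
\end{itemize}
\end{theo}

\begin{remark}
The theorem allows both degrees to have infinite variance. Condition \eqref{eq:p} cannot simply be dropped: if $C_i\equiv1$ and $E[\cN\log^+\cN]=\infty$, then $\mathcal R^*=0$ by the Kesten-Stigum theorem \cite{KS}, whereas $\mathcal L_n(\mathbf R)$ has mean one. We do not determine whether \eqref{eq:p} can be weakened to a logarithmic condition.
\end{remark}

\section{The power law behavior of eigenvector centrality}\label{S.Tail}

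In this section $C_i\equiv1$. We write $RV(-\alpha)$ for the class of functions that are regularly varying at infinity with index $-\alpha$. The {\em power-law hypothesis} for a score is the statement that its tail is comparable to that of the in-degree.

\begin{theo}\label{T.Tail}
Suppose that $\nu>1$, $P(\sD^->x)\in RV(-\alpha)$ and $E[\sD^+1(\sD^->x)]\in RV(-\beta)$, with $\alpha,\beta>1$. Then
$$P(\mathcal R^*>x)\sim P(\sD^->\mu x)\left(1+\frac{E[\sD^+\mid\sD^->\mu x]}{\nu^\beta-\nu}\right),\qquad x\to\infty.$$
\end{theo}

\begin{proof}
Here $X$ is the martingale limit of a Galton-Watson process with offspring $\cN$ and mean $\nu$, and $P(\cN>x)=E[\sD^+1(\sD^->x)]/\mu$. By the theorem of Bingham and Doney \cite{BD}, completed for integer $\beta$ in \cite{dM}, the condition $P(\cN>x)\in RV(-\beta)$ with $\beta>1$ implies that $E[X]=1$ and $P(X>x)\sim P(\cN>x)/(\nu^\beta-\nu)$.

Next, let $X\ge0$ and $\cN_0$ both have regularly varying tails with indexes above one, and let $\cN_0$ be independent of the $\{X_j\}$. Theorem~6.10 in \cite{OC} states that
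$$P\left(\sum_{j=1}^{\cN_0}X_j>y\right)\sim E[\cN_0]P(X>y)+P(\cN_0>y/E[X]),\qquad y\to\infty.$$
Take $y=\mu x$.
\end{proof}

Under the conditions of the theorem we can read the formula as follows.
\begin{itemize}
\item {\em Eigenvector centrality satisfies the power-law hypothesis if and only if $E[\sD^+\mid\sD^->x]$ stays bounded. In general its tail index is $\alpha\wedge\beta$.}
\end{itemize}
This is the opposite of what happens for PageRank. There, the division by the out-degree cancels the size-bias in \eqref{eq:NC}, and positive correlations can make the effect of highly ranked neighbors negligible \cite{OC}. Here nothing cancels the bias. When it is strong enough to make $\nu$ infinite, the eigenvector localizes.

\begin{theo}\label{T.Loc}
Suppose that the empirical distribution of $\{(D_i^-,D_i^+)\}$ converges weakly to the law of $(\sD^-,\sD^+)$, that $L/n\to E[\sD^-]=E[\sD^+]<\infty$, and that $E[\sD^-\sD^+]=\infty$. Then $\lambda_n\toP\infty$, and there is a set $U$ of $o_P(n)$ vertices such that every solution to \eqref{eq:EV} has $\sum_{i\notin U}R_i\le n/\sqrt{\lambda_n}$.
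\end{theo}

\begin{proof}
The weights $1(D_i^-\vee D_i^+\le K)$ satisfy Assumption~\ref{A.2} for large $K$, and their value of $\nu$ tends to infinity with $K$. The spectral radius of a nonnegative matrix is monotone in its entries, so Theorem~\ref{T.Value} gives $\lambda_n\toP\infty$.

Let $U$ be the set of outbound neighbors of the vertices with $D_j^+>\sqrt{\lambda_n}$. Then $|U|=o_P(n)$, by uniform integrability of the out-degrees. Summing \eqref{eq:EV} over $i\notin U$ gives
$$\lambda_n\sum_{i\notin U}R_i\le\sum_jR_jD_j^+1\left(D_j^+\le\sqrt{\lambda_n}\right)\le n\sqrt{\lambda_n}.\qedhere$$
\end{proof}

\section{Examples}\label{S.Ex}

We keep $C_i\equiv1$. The first two examples have $\nu_n>1$ but fall outside Assumption~\ref{A.2}.

\begin{example}
Suppose that Assumption~\ref{A.1} holds, and that one vertex has both the largest in-degree and the largest out-degree. Then $D_I^-D_J^+\le L\nu_n$. Hence \eqref{eq:ROH} is asymptotically exact whenever $\nu_n\to\infty$.
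\end{example}

\begin{example}
Let $n=k^4$. Take $k$ vertices with $(D^-,D^+)=(k^2,k)$ and $k$ vertices with $(D^-,D^+)=(k,k^2)$, and give the others degrees $(2,2)$. Then $L\sim2n$ and $\nu_n\to3$. The empirical degree distribution converges in $d_1$, and no single vertex affects $\nu_n$ in the limit. However, $P(D_I^-D_J^+=n)\to1/36$, so \eqref{eq:ROH} fails.
\end{example}

\begin{example}
Let $P(\sD^->x)\in RV(-\alpha)$ with $\alpha>1$, and let $E[\sD^+\mid\sD^-=k]$ be asymptotically proportional to $k^\gamma$, where $0\le\gamma<\alpha$. By Karamata's theorem, $\beta=\alpha-\gamma$. If $\gamma<\alpha-1$ and $\nu>1$, then $\mathcal R^*$ has tail index $\alpha-\gamma$. For instance, the index is $\alpha-1$ when $\sD^+=\sD^-$ and $\alpha>2$. If $\gamma>\alpha-1$, then the eigenvector localizes. The exponents of the correlated experiment in \cite{OC}, namely $\alpha=1.5$ and $\gamma=0.6$, lie in this second regime.
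\end{example}

\section{Proofs}\label{S.Proofs}

Section~\ref{SS.Value} proves Theorem~\ref{T.Value}. The estimates obtained there also replace the damping factor in the proof of Theorem~\ref{T.Vector}, given in Section~\ref{SS.Vector}.

After dividing the weights by $\nu_n$, we assume throughout that $\nu_n=1$. Then $a_i=C_iD_i^-$, $b_i=C_iD_i^+$, and $C_i\le c$ under either assumption. We write $w(S)=\sum_{i\in S}w_i$, and $\bb$ for the column vector of the $b_i$.

Let $\Pi$ be the $L\times L$ permutation matrix of the matching, with rows indexed by tails and columns by heads, and let $\tP=\Pi-L^{-1}\one\one^T$. Let $\mathbf T$ and $\mathbf H$ be the $n\times L$ incidence matrices of vertices with tails and with heads. Then $\M=\diag(\mathbf C)\mathbf T\Pi\mathbf H^T$, and we define
\begin{equation}\label{eq:center}
\tM:=\diag(\mathbf C)\mathbf T\tP\mathbf H^T=\M-\frac{\bb\,\dd}{L}.
\end{equation}
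Note that $\M\one=\bb$ and $\tM\one=0$.

\subsection{Proof of Theorem~\ref{T.Value}}\label{SS.Value}

For $0<\epsilon<1$, let $a(\epsilon)$ be the largest $x$ with $P(a_I\ge x)\ge\epsilon$, and define $b(\epsilon)$ from $b_J$ in the same way. By independence,
$$P(a_Ib_J\ge a(\epsilon)b(\epsilon))\ge\epsilon^2,\qquad P(a_Ib_J>a(\epsilon)b(\epsilon))\le2\epsilon.$$
Therefore \eqref{eq:H} is equivalent to
\begin{equation}\label{eq:Hq}
a(\epsilon)b(\epsilon)=o(L)\quad\text{for every }0<\epsilon<1.
\end{equation}
Under Assumption~\ref{A.1} we also have $a(\epsilon)\vee b(\epsilon)=o(L)$, uniformly in $\epsilon$.

\subsubsection{A Markov inequality for the spectral radius}

For a nonnegative square matrix $\mathbf N$, let
$$g(\mathbf N)=\det(I-\mathbf N)\,1(\spr(\mathbf N)<1).$$
When $\spr(\mathbf N)<1$ we have $g(\mathbf N)=\exp(-\sum_{k\ge1}\tr\mathbf N^k/k)$. Hence $0\le g\le1$, and $g$ is nonincreasing in each entry.

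\begin{lemma}\label{L.Markov}
Let $U$ be a set of tails and $V$ a set of heads, with $|U|+|V|\le L$. Let $\mathcal E$ be the event that no tail in $U$ is matched to a head in $V$. Then, for all $z>0$,
$$P(z\lambda_n<1\mid\mathcal E)\ge g\big(zE[\M\mid\mathcal E]\big).$$
\end{lemma}

\begin{proof}
Given $\mathcal E$, the matching can be generated one tail at a time. The tails in $U$ go first, each choosing uniformly among the unmatched heads outside $V$. Each remaining tail then chooses uniformly among all the unmatched heads. Let $\mathbf N_j$ be the conditional expectation of $z\M$ after $j$ steps. We show that $g(\mathbf N_j)$ is a submartingale.

Condition on the first $j$ steps. Suppose that the next tail $t$ chooses a head $h$ from the set $W$ of heads available to it. The heads in $W$ are exchangeable. Hence, in the conditional expectation of $\Pi$ given $h$, column $h$ is the unit vector $e_t$, and all the other columns in $W$ equal a common vector $f$. Neither $f$ nor the columns outside $W$ depend on $h$. This conditional expectation is therefore a fixed matrix plus $(e_t-f)e_h^T$. It follows that
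$$\mathbf N_{j+1}=\mathbf N_j+\xi\eta,$$
where $\xi$ is a column vector that does not depend on $h$, and $\eta$ is a row vector with conditional mean zero. The determinant $\det(I-\mathbf N_j-\xi\eta)$ is affine in $\eta$, so its conditional mean is $\det(I-\mathbf N_j)$.

If $\spr(\mathbf N_j)\ge1$, the submartingale inequality is trivial. Otherwise it is enough to show that $g(\mathbf N_{j+1})\ge\det(I-\mathbf N_{j+1})$. This is an equality when $\spr(\mathbf N_{j+1})<1$. When $\spr(\mathbf N_{j+1})\ge1$, the nonnegative matrix $\mathbf N_j+s\xi\eta$ has spectral radius one for some $s\in(0,1]$, by continuity. The affine function $s\mapsto\det(I-\mathbf N_j-s\xi\eta)$ vanishes there by the Perron-Frobenius theorem, and it is positive at $s=0$. So it is nonpositive at $s=1$, as required.

Finally, $1(z\lambda_n<1)\ge g(\mathbf N_L)$ and $\mathbf N_0=zE[\M\mid\mathcal E]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Value}(a)]
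Take $U=V=\varnothing$ and $z=1/t$. The matrix $E[\M]=\bb\dd/L$ has rank one and trace one, so $g(zE[\M])=(1-z)^+$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{T.Value}(b)]
Suppose that \eqref{eq:Hq} fails. Since $a(\cdot)$ and $b(\cdot)$ are nonincreasing, there is an $\epsilon\in(0,1)$ such that $a=a(\epsilon)$ and $b=b(\epsilon)$ satisfy $ab\ge\epsilon L$ along a subsequence. As $a\vee b=o(L)$, both tend to infinity along it.

Let $S^-=\{i:a_i\ge a\}$ and $S^+=\{i:b_i\ge b\}$, so that $w(S^\pm)\ge\epsilon$. Let $U$ be the set of tails of $S^-$, and $V$ the set of heads of $S^+$. Since $\sum_iD_i^+a_i=\sum_iD_i^-b_i=L$, we have $|U|\le L/a$ and $|V|\le L/b$. Both are $o(L)$, and $|U||V|/L\le1/\epsilon$. Hence
$$P(\mathcal E)=\prod_{j=0}^{|U|-1}\left(1-\frac{|V|}{L-j}\right)\ge e^{-1/\epsilon}-o(1).$$

Given $\mathcal E$, any tail is matched to any head with probability at most $1/(L-|U|-|V|)$. Thus $E[\M\mid\mathcal E]\le(1+o(1))\mathbf N$ entrywise, where
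$$\mathbf N_{ij}=\frac{b_iD_j^-}{L}\big(1-1(i\in S^-)1(j\in S^+)\big).$$
The matrix $\mathbf N$ is a difference of two matrices of rank one, and the corresponding $2\times2$ determinant gives
$$\det(I-z\mathbf N)=(1-z)\big(1+z\,w(S^-\cap S^+)\big)+z^2w(S^-)w(S^+).$$
This is positive on $[0,1]$, and it is at least $\epsilon^2/2$ on $[1,z_0]$, where $z_0=1+\epsilon^2/6$. By the Perron-Frobenius theorem, $\spr(z_0\mathbf N)<1$, and so $g(z_0\mathbf N)\ge\epsilon^2/2$. Fix $z_1\in(1,z_0)$. Lemma~\ref{L.Markov} and the monotonicity of $g$ yield
$$P(\lambda_n<1/z_1)\ge\frac{\epsilon^2}2\left(e^{-1/\epsilon}-o(1)\right)$$
along the subsequence.
\end{proof}

\subsubsection{Moment bounds for the characteristic polynomial}

For sets $U$ and $V$ of equal size, $\Pi_{U,V}$ denotes the submatrix with rows in $U$ and columns in $V$.

\begin{lemma}\label{L.Minors}
Let $1\le p\le2$ and $0\le k\le L$. For any complex numbers $\Gamma_{U,V}$ indexed by pairs of $k$-sets,
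$$E\left[\Big|\sum_{U,V}\Gamma_{U,V}\det\tP_{U,V}\Big|^p\right]\le(k+1)\binom Lk^{-1}\sum_{U,V}|\Gamma_{U,V}|^p.$$
For $p=1$ the same bound holds with $\Pi$ in place of $\tP$.
\end{lemma}

\begin{proof}
We may assume that $k\ge1$. For $p=1$, note that $E[|\det\Pi_{U,V}|]=\binom Lk^{-1}$. The matrix $\tP_{U,V}$ is a rank-one perturbation of $\Pi_{U,V}$, and their determinants differ by $L^{-1}$ times the sum of the $k^2$ cofactors of $\Pi_{U,V}$. Hence
$$E[|\det\tP_{U,V}|]\le\binom Lk^{-1}+\frac{k^2}L\binom L{k-1}^{-1}\le(k+1)\binom Lk^{-1}.$$

For $p=2$, label the tails and the heads by $\{1,\dots,L\}$, and let $\mathcal V=\one^\perp\subset\mathbb C^L$. The minors $\det\tP_{U,V}$ are the entries of the exterior power $\Lambda^k\tP$. This operator acts as $\Lambda^k\Pi$ on $\Lambda^k\mathcal V$, and it vanishes on the orthogonal complement. In particular it is zero for $k=L$. For $k<L$, the representation $\Lambda^k\mathcal V$ of the symmetric group is irreducible, of dimension $\binom{L-1}k$ \cite[Proposition~3.12]{FH}.

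Schur's orthogonality relations state that $E[|\tr(\pi(\sigma)Y)|^2]=\|Y\|_{HS}^2/\dim\pi$ for an irreducible unitary representation $\pi$, a uniform group element $\sigma$, and any matrix $Y$. Apply this with $Y$ the compression of $\Gamma^T$ to $\Lambda^k\mathcal V$. Compression does not increase the Hilbert-Schmidt norm, and $\binom Lk\le(k+1)\binom{L-1}k$. This proves the case $p=2$.

With $\kappa=(k+1)\binom Lk^{-1}$, the linear map that sends $\Gamma$ to the random sum has norm at most $\kappa$ from $\ell^1$ to $L^1$, and at most $\kappa^{1/2}$ from $\ell^2$ to $L^2$. By the Riesz-Thorin theorem, its norm from $\ell^p$ to $L^p$ is at most $\kappa^{1/p}$.
\end{proof}

We now pass from vertices to half-edges. Let $\mathbf B=\mathbf H^T\diag(\mathbf C)\mathbf T$. Thus $\mathbf B_{ht}=C_i$ if the head $h$ and the tail $t$ both belong to vertex $i$, and $\mathbf B_{ht}=0$ if they belong to different vertices. For a row vector $x$ indexed by tails and a column vector $y$ indexed by heads, define the polynomials
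$$\tF(z)=\det(I-z\tM)=\det(I-z\tP\mathbf B),\qquad \tG_{x,y}(z)=\tF(z)\,x(I-z\tP\mathbf B)^{-1}\tP y.$$
Define $F$ and $G_{x,y}$ in the same way from $\M$ and $\Pi$. Since $\tM^k=\diag(\mathbf C)\mathbf T(\tP\mathbf B)^{k-1}\tP\mathbf H^T$, any row vector $\uu$ and column vector $\mathbf v$ in $\mathbb R^n$ satisfy
\begin{equation}\label{eq:res}
\tF(z)\sum_{k\ge1}z^k\,\uu\tM^k\mathbf v=z\,\tG_{x,y}(z),\qquad x=\uu\diag(\mathbf C)\mathbf T,\quad y=\mathbf H^T\mathbf v,
\end{equation}
as power series. The same holds without the tildes. The entry of $x$ at a tail of vertex $i$ is the contribution $C_iu_i$. We write $[z^k]$ for the coefficient of $z^k$.

\begin{lemma}\label{L.Coef}
Let the weights satisfy $0\le C_i\le c$ and $\sum_iC_iD_i^-D_i^+\le L$. For $1\le p\le2$ and $k\ge0$,
\begin{align}
E\big[|[z^k]\tF|^p\big]&\le(k+1)\,c^{(p-1)k},\label{eq:c1}\\
E\big[|[z^k]\tG_{x,y}|^p\big]&\le(k+2)^5\,c^{(p-1)k}\,\frac{\|x\|_p^p\|y\|_p^p}L.\label{eq:c2}
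\end{align}
If $\tF^\circ$ is defined from the weights $C_i1(i\in S)$, then
\begin{equation}\label{eq:c3}
E\big[|[z^k](\tF-\tF^\circ)|\big]\le(k+1)^3\,\frac1L\sum_{i\notin S}C_iD_i^-D_i^+.
\end{equation}
Without the tildes, \eqref{eq:c3} remains true, and so do \eqref{eq:c1} and \eqref{eq:c2} for $p=1$.
\end{lemma}

\begin{proof}
By the Cauchy-Binet formula,
$$[z^k]\tF=(-1)^k\sum_{|U|=|V|=k}\det\tP_{U,V}\det\mathbf B_{V,U}.$$
The minor $\det\mathbf B_{V,U}$ vanishes unless $V$ and $U$ consist of one head and one tail from each of $k$ distinct vertices. In that case its modulus is the product of the weights of these vertices. So $\sum_{U,V}|\det\mathbf B_{V,U}|^p$ is the $k$th elementary symmetric function of the numbers $C_i^pD_i^-D_i^+$. At most $L$ of these are nonzero, and their sum is at most $c^{p-1}L$. Maclaurin's inequality gives
\begin{equation}\label{eq:Mac}
\sum_{|U|=|V|=k}|\det\mathbf B_{V,U}|^p\le\binom Lk c^{(p-1)k}.
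\end{equation}
Now \eqref{eq:c1} follows from Lemma~\ref{L.Minors}.

For \eqref{eq:c3}, only the minors that involve a vertex outside $S$ remain. The sum of their moduli is at most $\binom L{k-1}\sum_{i\notin S}C_iD_i^-D_i^+$. Apply Lemma~\ref{L.Minors} with $p=1$, and use $\binom L{k-1}/\binom Lk\le k^2/L$.

For \eqref{eq:c2}, note that $\det(I-\tP(z\mathbf B+s\,yx))=\tF(z)-s\,\tG_{x,y}(z)$. Comparing the coefficients of $sz^k$ shows that $[z^k]\tG_{x,y}=0$ for $k\ge L$, while for $k<L$,
$$[z^k]\tG_{x,y}=\sum_{|U|=|V|=k+1}\Gamma_{U,V}\det\tP_{U,V},\qquad\Gamma_{U,V}=\sum_{t\in U,\,h\in V}\pm\,x_ty_h\det\mathbf B_{V\setminus h,\,U\setminus t}.$$
H\"older's inequality and \eqref{eq:Mac} give
$$\sum_{U,V}|\Gamma_{U,V}|^p\le(k+1)^{2(p-1)}\|x\|_p^p\|y\|_p^p\binom Lkc^{(p-1)k}.$$
Apply Lemma~\ref{L.Minors} with $k+1$, and use $\binom Lk/\binom L{k+1}\le(k+1)^2/L$. The proofs without the tildes are identical.
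\end{proof}

\subsubsection{Locating the zeros}

Suppose now that Assumption~\ref{A.1} and \eqref{eq:H} hold. By \eqref{eq:Hq} we can choose $\epsilon_n\to0$ so slowly that $a=a(\epsilon_n)$ and $b=b(\epsilon_n)$ satisfy $ab=o(L)$. Recall also that $a\vee b=o(L)$. The set $S=\{i:a_i\le a,\ b_i\le b\}$ has $w(S)\ge1-2\epsilon_n$. We mark with a superscript $\circ$ every object defined from the weights $C_i^\circ=C_i1(i\in S)$.

\begin{lemma}\label{L.Trace}
For each fixed $k\ge1$, we have $\limsup_nE\big[(\tr(\M^\circ)^k-1)^2\big]\le4k^2c^{k/2}$.
\end{lemma}

\begin{proof}
Write
$$\tau:=\tr(\M^\circ)^k=\sum\prod_{j\in\mathbb Z_k}\Pi_{t_jh_j}\mathbf B^\circ_{h_jt_{j+1}},$$
where the sum is over all sequences of tails $t_j$ and heads $h_j$.

For a lower bound on $E[\tau]$, keep only the sequences with distinct tails and distinct heads. For each of them, the product of the entries of $\Pi$ has mean at least $L^{-k}$. The total weight $\sum\prod_j\mathbf B^\circ_{h_jt_{j+1}}$ of all sequences is $(Lw(S))^k$. Under the normalized weights, the pairs $(h_j,t_{j+1})$ are i.i.d. A given head has probability at most $b/(Lw(S))$, and a given tail at most $a/(Lw(S))$. Repetitions therefore have probability $o(1)$, and $\liminf_nE[\tau]\ge1$.

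Next, expand $\tau^2$ in the same way, with $j$ ranging over two disjoint copies of $\mathbb Z_k$. A term can be nonzero only if $t_j=t_{j'}$ exactly when $h_j=h_{j'}$. This defines a partition of the $2k$ indices. If the partition has $e$ classes, the product of the entries of $\Pi$ has mean $(1+o(1))L^{-e}$.

Fix such a partition, and form a bipartite multigraph with one head node and one tail node for each class. For each index $j$, link the head node of the class of $j$ to the tail node of the class of $j+1$. No node is isolated. For the product of the entries of $\mathbf B^\circ$ to be nonzero, all the half-edges in a connected component must belong to one vertex. A component with $q^-$ head nodes and $q^+$ tail nodes has $l\ge q^-+q^+-1$ links, so it contributes a factor of at most
$$\sum_{i\in S}C_i^l(D_i^-)^{q^-}(D_i^+)^{q^+}\le L\,a^{q^--1}b^{q^+-1}c^{\,l-q^--q^++1}.$$
Let $v\le e$ be the number of components. Multiplying over them, the partition contributes at most
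$$(1+o(1))\left(\frac{ab}L\right)^{e-v}c^{\,2k-2e+v}$$
to $E[\tau^2]$. This is $o(1)$ if $v<e$.

If $v=e$, the bound is $(1+o(1))c^{2k-e}$. In this case each component has one node of each kind, so the partition is invariant under $j\mapsto j+1$. On the two copies of $\mathbb Z_k$ it is therefore congruence modulo divisors $l_1$ and $l_2$ of $k$. Either no class meets both copies, and $e=l_1+l_2$; or every class does, $e=l_1=l_2$, and there are $e$ such partitions. The number of partitions does not depend on $n$, so
$$\limsup_nE[\tau^2]\le\Big(\sum_{l\mid k}c^{k-l}\Big)^2+\sum_{l\mid k}l\,c^{2k-l}\le(1+kc^{k/2})^2+k^2c^k.$$
Combine this with the lower bound on $E[\tau]$.
\end{proof}

The next result completes the proof of Theorem~\ref{T.Value}.

\begin{prop}\label{P.Zeros}
Under Assumption~\ref{A.1} and \eqref{eq:H}, we have $\lambda_n\toP1$. Moreover,
$$\sup_{|z|\le r}\frac1{|\tF(z)|}=O_P(1)\quad\text{for }r<c^{-1/4},\qquad\sup_{|z|\le r}\frac1{|F(z)|}=O_P(1)\quad\text{for }r<1.$$
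\end{prop}

\begin{proof}
Let $\Omega=\{|z|<c^{-1/2}\}$, and give holomorphic functions the topology of locally uniform convergence. By \eqref{eq:c1} with $p=2$ and Montel's theorem, the sequence $\tF^\circ$ is tight on $\Omega$. The traces are tight by Lemma~\ref{L.Trace}. It is enough to argue along a subsequence on which $(\tF^\circ,\{\tr(\M^\circ)^k\}_{k\ge1})$ converges in distribution, to $(\Phi,\{\tau_k\})$ say.

By \eqref{eq:center}, the determinant formula for rank-one perturbations and \eqref{eq:res},
$$F^\circ(z)=\tF^\circ(z)\left(1-\frac zL\,\dd(I-z\tM^\circ)^{-1}\bb^\circ\right)=(1-w(S)z)\tF^\circ(z)-\frac{z^2}L\tG^\circ_{x,y}(z).$$
Here $x$ equals $a_i1(i\in S)$ on the tails of vertex $i$, and $y$ equals $b_i1(i\in S)$ on its heads. So $\|x\|_2^2\le aL$ and $\|y\|_2^2\le bL$, and \eqref{eq:c2} gives
$$E\big[|[z^k]L^{-1}\tG^\circ_{x,y}|^2\big]\le(k+2)^5c^k\,\frac{ab}L.$$
Hence $F^\circ$ converges on $\Omega$ to $(1-z)\Phi$, jointly with the variables above.

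As a formal power series, $F^\circ(z)=\exp(-\sum_k\tr(\M^\circ)^kz^k/k)$. Each coefficient of this identity is a polynomial relation among finitely many variables, so it passes to the limit. Dividing by $1-z$, we obtain
$$\Phi(z)=\exp\left(-\sum_{k\ge1}(\tau_k-1)\frac{z^k}k\right).$$
Lemma~\ref{L.Trace} and Fatou's lemma give $E[|\tau_k-1|]\le2kc^{k/4}$. Thus the series in the exponent converges a.s.~for $|z|<c^{-1/4}$, and $\Phi$ has no zeros in that disc.

We now remove the truncation. By \eqref{eq:c3}, each coefficient of $\tF-\tF^\circ$ tends to zero in $L^1$. By \eqref{eq:c1}, its $L^1$ norm is at most $2(k+1)^{1/2}c^{k/2}$. So $\tF-\tF^\circ\toP0$ on $\Omega$. The version of \eqref{eq:c3} without tildes shows that $F-F^\circ\toP0$ on the open unit disc. Therefore $\tF$ converges in distribution to $\Phi$ on $\Omega$, and $F$ converges to $(1-z)\Phi$ on the unit disc. This proves both bounds in the statement. The second bound implies that $\lambda_n\le1+o_P(1)$, since $F(1/\lambda_n)=0$ whenever $\lambda_n>0$.

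Finally, $(1-z)\Phi$ vanishes at $1\in\Omega$ and equals one at the origin. By Hurwitz's theorem, $F^\circ$ has a zero at distance $o_P(1)$ from $1$. Hence $\lambda_n\ge\spr(\M^\circ)\ge1-o_P(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T.Vector}}\label{SS.Vector}

Assumption~\ref{A.2} is in force from now on, so Proposition~\ref{P.Zeros} applies. We follow the scheme of \cite{OC}: reduce to finitely many iterations, compare these with the tree, and let the depth grow. The next lemma takes the place of the damping factor.

\begin{lemma}\label{L.Decay}
For each $0<r<1$, we have $\sup_{k\ge1}r^k\,\one^T\M^k\one/L=O_P(1)$. If \eqref{eq:p} holds, then there is an $r>1$ such that $\spr(\tM)<1/r$ with probability tending to one, and
$$\Xi_n:=\sup_{k\ge0}\ r^k\,\frac{\|\dd\tM^k\|_1}L=O_P(1).$$
\end{lemma}

\begin{proof}
For the first claim, use \eqref{eq:res} without tildes, with $\uu=\one^T$ and $\mathbf v=\one$. Then $\|x\|_1,\|y\|_1\le L$, so \eqref{eq:c2} with $p=1$ gives $E[\sup_{|z|\le r}|G_{x,y}(z)|]=O(L)$. Divide by $F$ using Proposition~\ref{P.Zeros}, and apply Cauchy's estimate.

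For the second claim we may assume that $p\le2$. Choose $1<r<c^{-1/4}\wedge c^{-(p-1)/p}$, and let $x=\dd\diag(\mathbf C)\mathbf T$. Then $\|x\|_p^p=\sum_iD_i^+a_i^p=O(L)$ by \eqref{eq:p}. By \eqref{eq:res}, the $i$th entry of $\tF(z)\big(\dd(I-z\tM)^{-1}-\dd\big)$ is the sum of $z\tG_{x,e_h}(z)$ over the heads $h$ of vertex $i$. By \eqref{eq:c2} and Jensen's inequality,
$$E\left[\sup_{|z|\le r}\sum_h|\tG_{x,e_h}(z)|\right]\le L\sum_{k\ge0}r^k\left((k+2)^5c^{(p-1)k}\frac{\|x\|_p^p}L\right)^{1/p}=O(L).$$
Proposition~\ref{P.Zeros} shows that $\spr(\tM)<1/r$ with probability tending to one, and that
$$\sup_{|z|\le r}\frac{\|\dd(I-z\tM)^{-1}\|_1}L=O_P(1).$$
Cauchy's estimate, in the $\ell^1$ norm, gives the bound on $\Xi_n$.
\end{proof}

\begin{lemma}\label{L.Means}
For each fixed $k\ge1$,
$$\frac{\dd\M^k\one}L\toP1,\qquad\frac{\one^T\M^k\one}L\toP E[\cC],\qquad\frac1L\Big\|\sum_{j=0}^k\dd\tM^j-\dd\M^k\Big\|_1\toP0.$$
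\end{lemma}

\begin{proof}
Let $\uu$ be $\dd$ or $\one^T$, and put $s_j=\uu\tM^j\bb/L$. Then $s_0=1$ in the first case, and $s_0\to E[\cC]$ in the second. We claim that $s_j\toP0$ for each $j\ge1$.

Let $x$ and $y$ be as in \eqref{eq:res}, with $\mathbf v=\bb$. Both have $\ell^1$ norm at most $L$. Split $x=x'+x''$ and $y=y'+y''$, where $x'$ and $y'$ keep the entries that are at most a constant $K\ge1$. Then
$$\|x''\|_1\le L\,P(a_I>K),\qquad\|y''\|_1\le L\,P(b_J>K).$$
Use \eqref{eq:c2} with $p=2$ for the pair $(x',y')$, and with $p=1$ for the pairs $(x'',y)$ and $(x',y'')$. By bilinearity,
$$E\big[|[z^j]L^{-1}\tG_{x,y}|\big]\le(j+2)^5\left(\frac{K^2}{\sqrt L}+P(a_I>K)+P(b_J>K)\right).$$
Since $a_I$ and $b_J$ are tight, each coefficient of $L^{-1}\tG_{x,y}$ tends to zero in probability. The coefficients of $1/\tF$ are $O_P(1)$, so the claim follows from \eqref{eq:res}.

Telescoping with \eqref{eq:center} gives
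\begin{equation}\label{eq:tele}
\uu\M^k=\uu\tM^k+\sum_{j=0}^{k-1}s_j\,\dd\M^{k-1-j}.
\end{equation}
Multiply by $\one$ on the right, and recall that $\tM\one=0$ and $\dd\one=L$. The first limit follows by induction on $k$, with $\uu=\dd$. The second then follows by taking $\uu=\one^T$. Finally, $\|\dd\M^j\|_1=\dd\M^j\one$, so \eqref{eq:tele} shows that
$$\|\dd\tM^k-(\dd\M^k-\dd\M^{k-1})\|_1=o_P(L),\qquad k\ge1.$$
Summing these differences gives the third limit.
\end{proof}

Define the scores of depth $k$ on the graph and on the tree by
$$\mathbf R^{(k)}=\frac nL\,\dd\M^k,\qquad\mathcal R^{(k)}=\frac1\mu\sum_{j=1}^{\cN_0}X_j^{(k)},$$
$$\mathbf K^{(k)}=\sum_{j=0}^k\theta^j\one^T\M^j,\qquad\mathcal K^{(k)}=1+\sum_{1\le|v|\le k}\theta^{|v|}\mathcal W_v.$$

\begin{lemma}\label{L.Local}
For each fixed $k\ge1$, we have $d_1(\mathcal L_n(\mathbf R^{(k)}),\mathcal L(\mathcal R^{(k)}))\toP0$ and $d_1(\mathcal L_n(\mathbf K^{(k)}),\mathcal L(\mathcal K^{(k)}))\toP0$.
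\end{lemma}

\begin{proof}
Choose two independent uniform vertices, and explore their inbound neighborhoods to depth $k$ by revealing the tail matched to each head. Each revealed tail is uniform among the unmatched ones. Since $\max_iD_i^+=o(L)$, any fixed number of steps discovers only new vertices with probability tending to one. By Assumption~\ref{A.2}, the in-degrees and weights of these vertices converge jointly to independent copies of $(\cN,\cC)$. The first $k$ generations of the limiting tree are a.s.~finite. Hence the two marked neighborhoods converge in distribution to two independent copies of the tree, cut at depth $k$.

On a finite tree, the scores of depth $k$ are continuous functions of the marks. So for each bounded continuous $f$, the average $n^{-1}\sum_if(R_i^{(k)})$ has mean tending to $E[f(\mathcal R^{(k)})]$ and variance tending to zero. The same holds for $\mathbf K^{(k)}$. The empirical distributions therefore converge weakly, in probability.

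On the tree, $E[\mathcal R^{(k)}]=1$ and
\begin{equation}\label{eq:treemean}
E\Big[\sum_{|v|=j}\mathcal W_v\Big]=\mu\,(E[\cN\cC])^{j-1}E[\cC]=\mu E[\cC],\qquad j\ge1.
\end{equation}
By Lemma~\ref{L.Means}, the empirical means converge in probability to the means on the tree. The scores are nonnegative, and weak convergence together with convergence of the first absolute moment is equivalent to convergence in $d_1$ \cite[Theorem~6.9]{Vil}. Passing to a.s.~convergent subsequences gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Vector}]
We use the bound $d_1(\mathcal L_n(\mathbf x),\mathcal L_n(\mathbf y))\le\|\mathbf x-\mathbf y\|_1/n$.

For (a), choose $r\in(\theta,1)$. By Lemma~\ref{L.Decay}, $\|\mathbf K-\mathbf K^{(k)}\|_1/n\le O_P(1)(\theta/r)^k$, where the $O_P(1)$ term does not depend on $k$. By \eqref{eq:treemean}, $E[|\mathcal K^*-\mathcal K^{(k)}|]\to0$ as $k\to\infty$. Apply Lemma~\ref{L.Local} and the triangle inequality, letting first $n\to\infty$ and then $k\to\infty$.

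For (b), assume that $p\le2$, take $r>1$ from Lemma~\ref{L.Decay}, and fix $r_0\in(1,r)$. With probability tending to one, $\spr(\tM)<1/r$ and $r\lambda_n\ge r_0$. We work on this event. If $\mathbf R$ solves \eqref{eq:EV}, then $\mathbf R\bb=\mathbf R\M\one=\lambda_nn$. By \eqref{eq:center}, $\mathbf R(\lambda_nI-\tM)=\lambda_n(n/L)\,\dd$. Since $\lambda_n>\spr(\tM)$, this determines $\mathbf R$ uniquely:
$$\frac{\mathbf R}n=\frac1L\sum_{j=0}^\infty\lambda_n^{-j}\,\dd\tM^j.$$
The terms with $j>k$ have total $\ell^1$ norm at most $\Xi_nr_0^{-k}/(r_0-1)$. In the other terms, $\lambda_n$ can be replaced by one with an error $o_P(1)$, because $\lambda_n\toP1$. The third limit in Lemma~\ref{L.Means} then gives, for each fixed $k$,
$$\frac1n\|\mathbf R-\mathbf R^{(k)}\|_1\le\frac{\Xi_n\,r_0^{-k}}{r_0-1}+o_P(1).$$
This proves \eqref{eq:local}.

It remains to let $k\to\infty$ on the tree. By \eqref{eq:p} and Fatou's lemma, $E[(\cN\cC)^p]<\infty$. The increment $X_v^{(k+1)}-X_v^{(k)}$ is a sum over the descendants $u$ that lie $k$ generations below $v$. The term of $u$ is $\cN_u\cC_u-1$ times the product of the weights on the path from $v$ to the parent of $u$. Given the earlier generations, these terms are independent and centered. For such terms $Z_u$, the von Bahr-Esseen inequality \cite{vBE} states that $E[|\sum_uZ_u|^p]\le2\sum_uE[|Z_u|^p]$. Hence
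$$E\big[|X_v^{(k+1)}-X_v^{(k)}|^p\big]\le2\,(E[\cN\cC^p])^k\,E[|\cN\cC-1|^p]\le2c^{(p-1)k}E[|\cN\cC-1|^p].$$
So $X_v^{(k)}$ converges in $L^1$. Therefore $E[\mathcal R^*]=1$ and $E[|\mathcal R^*-\mathcal R^{(k)}|]\to0$. Together with \eqref{eq:local} and Lemma~\ref{L.Local}, this shows that $d_1(\mathcal L_n(\mathbf R),\mathcal L(\mathcal R^*))\toP0$.
\end{proof}

\end{document}
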